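\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{emf}[thm]{}
\newtheorem{rem}[thm]{Remark}

\def\lk{\operatorname{lk}}
\def\tb{\operatorname{tb}}
\def\ind{\operatorname{ind}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\sky{{\mathfrak S}}
\def\p{\partial}

\begin{document}

\title[Finite Order Invariants and Causality]
{Finite Order Invariants of Legendrian Links and Causality in Spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two events of a globally hyperbolic spacetime that do not lie on a common
light ray determine a Legendrian link, formed by the spheres of light rays
through them. We show that if the Cauchy surface is $\R^2$, then the events
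are causally unrelated if and only if this link has the HOMFLYPT polynomial
of the unlink. The same holds for the Kauffman polynomial. For every Cauchy
surface other than $S^2$ and $\R P^2$ we construct a sequence of finite order
invariants that detects causality.

In contrast, for every Cauchy hypersurface of dimension at least three we
construct causally related events whose link is not distinguished from the
trivial one by any finite order invariant of Legendrian links. This
determines all the manifolds over which finite order invariants detect
causality.
\end{abstract}
\maketitle

Throughout, $\Sigma$ is a connected manifold without boundary of dimension
$m\geq 2$, and $F$ is such a manifold of dimension two. They may be
noncompact and nonorientable. Invariants take values in arbitrary Abelian
groups.

\section{Introduction}
The light rays of a globally hyperbolic spacetime with Cauchy hypersurface
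$\Sigma$ form the contact manifold $ST^*\Sigma$. The rays through an event
$x$ form a Legendrian sphere $\sky_x$, the {\em sky\/} of $x$. If two skies
intersect, then the events lie on one light ray. Otherwise the skies form a
link, and this link is trivial whenever the events are causally unrelated.

D.~Fuchs and S.~Tabachnikov~\cite{FT} found that finite order invariants of
a Legendrian knot in $\R^3$ depend only on its classical data.
V.~Tchernov~\cite{Tchernov} identified the finite order invariants of
Legendrian knots with those of framed knots in many contact manifolds,
among them all the manifolds $ST^*F$. These theorems leave open how much of
contact rigidity such invariants can see. Causality is a basic test, because
a causal curve moves a sky by a non-negative Legendrian isotopy, which is a
notion with no smooth counterpart.

R.~Low~\cite{Low} conjectured that in dimension $2+1$ the skies of causally
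related events are always linked. J.~Nat\'ario and P.~Tod~\cite{NT} checked
this for a large class of examples by computing a link polynomial.
V.~Chernov and Yu.~Rudyak~\cite{CR} introduced an invariant of order one, the
affine linking number. It proves that two events are related when it is
nonzero, but it can vanish on related events. The Low conjecture was proved
by V.~Chernov and S.~Nemirovski~\cite{CN} for all Cauchy surfaces other than
$S^2$ and $\R P^2$. From their theorem V.~Chernov, G.~Martin and
I.~Petkova~\cite{CMP} deduced that Khovanov homology detects causality when
the Cauchy surface is $\R^2$. S.~Allen and J.~Swenberg~\cite{AS} then asked
whether link polynomials are enough. They gave evidence in favor of the Jones
polynomial and against the Conway polynomial. As far as we know, no link
polynomial and no family of finite order invariants has been shown to detect
causality.

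We prove that the HOMFLYPT polynomial and the two-variable Kauffman
polynomial do detect it. For the Cauchy surface $\R^2$ the space of light
rays is a solid torus. We place it in $\R^3$ in the standard way and show
that the skies of causally related events never have the polynomial of the
unlink (Theorem~\ref{plane}). In particular they remain linked in $\R^3$,
which strengthens the Low conjecture.

For every surface $F\neq S^2,\R P^2$ we construct a Laurent polynomial
invariant $\Phi$ of links in $ST^*F$ that vanishes on a pair of skies exactly
when the events are unrelated. Its Taylor coefficients are invariants of
finite order, and the first of them is the affine linking number
(Theorems~\ref{Phi} and~\ref{surface}).

In higher dimensions the situation is the opposite. For every $\Sigma$ of
dimension at least three there are causally related events on whose skies all
the finite order invariants of Legendrian links take their trivial values
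(Theorem~\ref{higher}). Thus finite order invariants detect causality over
$\Sigma$ if and only if $\Sigma$ is a surface other than $S^2$ and $\R P^2$
(Theorem~\ref{classification}).

The positive results do not rely on a polynomial recognizing the unlink among
all links, and they do not use the Low conjecture. We turn the whole
non-negative isotopy from one sky to the other into a single generating
family for the two-component link. This family gives a normal ruling of the
front in which the two skies are paired with each other. By a theorem of
D.~Rutherford~\cite{Rutherford}, an extreme coefficient of each polynomial
counts rulings without signs, so the extra ruling cannot be cancelled. The
hodograph transformation and generating families were applied to non-negative
isotopies in~\cite{CN} and by V.~Colin, E.~Ferrand and P.~Pushkar~\cite{CFP}.

Our argument needs both variables of the polynomials. It does not settle the
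question of Allen and Swenberg for the Jones polynomial.

\section{Definitions and known results}

\subsection{Definitions.}
The manifold $ST^*\Sigma$ of cooriented contact elements of $\Sigma$ carries
a canonical cooriented contact structure, and its fibers over $\Sigma$ are
Legendrian spheres. By a {\em Legendrian link\/} in $ST^*\Sigma$ we mean an
ordered pair of disjoint embedded Legendrian spheres. It is {\em trivial\/}
if it is Legendrian isotopic to a pair of distinct fibers. A Legendrian
isotopy is {\em non-negative\/} if a contact form defining the coorientation
is non-negative on its velocity vectors.

A {\em singular\/} Legendrian link may have finitely many double points, at
each of which the tangent spaces of the two branches span the contact
hyperplane. A double point has two resolutions, obtained by pushing one
branch slightly along the Reeb field or against it. An invariant of
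Legendrian links has {\em order\/} $\leq n$ if, for every singular link with
$n+1$ double points, the alternating sum of its values on the $2^{n+1}$
resolutions is zero. The choice of the resolution that is counted as positive
affects only the overall sign of this sum. Invariants of order $\leq n$ of
smooth links in a $3$-manifold are defined in the same way, and they restrict
to invariants of order $\leq n$ of Legendrian links.

A {\em spacetime\/} $X$ is a connected time-oriented Lorentz manifold, and
its points are {\em events\/}. Two events are {\em causally related\/} if a
future-directed causal curve leads from one of them to the other. A spacetime
is {\em globally hyperbolic\/} if it has a Cauchy hypersurface $\Sigma$, which
can be taken smooth and spacelike~\cite{BS}. Every light ray meets $\Sigma$
once and defines a cooriented contact element there. This identifies the
space of light rays with $ST^*\Sigma$.

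A collection of link invariants {\em detects causality\/} in $X$ if two
events with disjoint skies are causally unrelated exactly when every
invariant of the collection has the same value on their skies as on the
trivial link.

\begin{prop}[see~\cite{CR} and~{\cite[Section 4]{CN}}]\label{skies}
Let $x,y$ be events with disjoint skies in a globally hyperbolic spacetime.
\begin{description}
\item[a] Each sky is Legendrian isotopic to a fiber.
\item[b] If $x$ and $y$ are causally unrelated, then the link
$(\sky_x,\sky_y)$ is trivial.
\item[c] If $x$ and $y$ are causally related, then there is a non-negative
Legendrian isotopy from one of the two skies to the other.
\end{description}
\end{prop}

The isotopy in {\bf c} consists of the skies of the points of a timelike
curve joining the events. It may pass through its initial position many
times.

\subsection{Rulings and link polynomials.}
We use the coordinates $(\theta,p,u)$ and the contact form $du-p\,d\theta$
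both on $\R^3=J^1(\R)$ and on $J^1(S^1)$. The {\em front\/} of a Legendrian
curve is its projection to the $(\theta,u)$-plane or cylinder. A front is
{\em generic\/} if its only singularities are cusps and transverse crossings,
and no two of them lie on one vertical line.

Put $e(\theta)=(\cos\theta,\sin\theta)$. The {\em hodograph transformation\/}
\[
(q,e(\theta))\longmapsto
\bigl(\theta,\ \langle q,e'(\theta)\rangle,\ \langle q,e(\theta)\rangle\bigr)
\]
is a coorientation preserving contactomorphism $ST^*\R^2\to J^1(S^1)$. It
takes the fiber over $q$ to the $1$-jet of the function
$\langle q,e(\theta)\rangle$. We identify the two manifolds by this map.

\begin{defin}
A {\em normal ruling\/} of a generic front divides into pairs the points of
the front on every vertical line that misses the singularities. The pairs
vary continuously with the line, and the following conditions hold.
\begin{description}
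\item[1] The two strands that meet at a cusp are paired near it.
\item[2] The two strands that meet at a crossing are not paired with each
other near it. They either keep their partners or exchange them. In the
second case the crossing is called a {\em switch\/}.
\item[3] Near a switch, the vertical segments spanned by the two pairs
involved are disjoint or nested.
\end{description}
All the other pairs continue unchanged past a singularity. A ruling of an
oriented front is {\em oriented\/} if paired strands always have opposite
horizontal directions.
\end{defin}

For a front in the plane with $c$ right cusps put
$R=\sum z^{s-c}$, where the sum is over the normal rulings and $s$ is the
number of switches. Let $R^{or}$ be the same sum over the oriented rulings.

Put $\delta=(a-a^{-1})/z$. We normalize the HOMFLYPT polynomial $P(a,z)$ by
\[
aP(L_+)-a^{-1}P(L_-)=zP(L_0),\qquad P(\text{unknot})=\delta .
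\]
The Kauffman polynomial is $Y=a^{-w}D$, where $w$ is the writhe of a diagram
and
\[
D(L_+)-D(L_-)=z\bigl(D(L_0)-D(L_\infty)\bigr),\qquad
D(\text{round circle})=\delta+1,
\]
and a positive kink multiplies $D$ by $a$. Both polynomials are
multiplicative under split union. We write $\tb$ for the
Thurston--Bennequin number.

\begin{thm}[Rutherford~\cite{Rutherford}; for the degree bounds
see~\cite{FT}]\label{rutherford}
Let $L$ be an oriented Legendrian link in $\R^3$ with generic front, with any
number of components. Then $P(L)$ and $Y(L)$ have degree at most $-\tb(L)$
in $a$. The coefficient of $a^{-\tb(L)}$ equals $R^{or}$ in $P(L)$ and equals
$R$ in $Y(L)$.
\end{thm}

\subsection{Generating families.}
A function $G(\theta,\xi)$ on $S^1\times\R^k$ is a {\em generating family\/}
if zero is a regular value of $\p_\xi G$. It generates the Legendrian curve
$\{(\theta,\p_\theta G,G):\p_\xi G=0\}$. Each smooth strand of the front
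carries the Morse index of the corresponding critical point of
$G(\theta,\cdot)$. The index changes by one at a cusp.

\begin{thm}[Chekanov~\cite{Chekanov}; see also~\cite{CN}]\label{chekanov}
Let $\Lambda_t$, $t\in[0,1]$, be a Legendrian isotopy in $J^1(S^1)$ that
starts at the zero section. Then there are generating families $S_t$ of
$\Lambda_t$ that depend smoothly on $t$ and coincide, outside a compact set,
with a fixed nondegenerate quadratic form $Q(\xi)$.
\end{thm}

\begin{thm}[Chekanov and Pushkar~{\cite[Section 12]{CP}}; see
also~\cite{FR}]\label{barannikov}
Let $G$ be a generating family with generic front that coincides with a
nonzero linear function of $\xi$ outside a compact set. Then the front has a
normal ruling in which the indices of paired strands differ by one.
\end{thm}

This ruling is read off, on each vertical line, from Barannikov's canonical
form~\cite{Barannikov} of the acyclic Morse complex of $G(\theta,\cdot)$.
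Conditions {\bf 1}--{\bf 3} are local in $\theta$, so it makes no difference
whether the base is a line or a circle.

\subsection{Loose Legendrian spheres.}
A {\em formal Legendrian embedding\/} is a smooth embedding together with a
homotopy of its differential, through injective bundle maps, to a map whose
image is a field of Lagrangian subspaces of the contact hyperplanes. A
{\em formal isotopy\/} is a path of such objects. We need the following two
facts about {\em loose\/} Legendrian submanifolds.

\begin{thm}[Murphy~\cite{Murphy}; see also~{\cite[Sections 7.4 and
7.7]{CE}}]\label{murphy}
Let $V$ be a contact manifold of dimension at least five.
\begin{description}
\item[a] Let $\Lambda\subset V$ be a Legendrian sphere. In any neighborhood
of a point of $\Lambda$ there is a Legendrian regular homotopy of $\Lambda$
that passes through exactly one transverse double point and ends at a sphere
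with a loose chart in this neighborhood.
\item[b] Formally isotopic loose Legendrian spheres in $V$ are Legendrian
isotopic.
\end{description}
\end{thm}

The homotopy in {\bf a} is the stabilization along a ball. One creates a cusp
edge in the front and lifts the lower sheet through the upper one by a bump
function with a single maximum.

\section{Invariants that detect causality in dimension $2+1$}

\subsection{The Cauchy surface $\R^2$.}
Let $\iota:ST^*\R^2=S^1\times\R^2\to\R^3$ be the orientation preserving
embedding onto an unknotted open solid torus that sends any two fibers to an
unlink. Let $L$ be a two-component link in $ST^*\R^2$ whose components are
homotopic to a fiber. We always orient $L$ so that its components go around
$S^1$ in {\em opposite\/} directions. We write $P(L)$, $Y(L)$ and $\lk(L)$
for the polynomials and the linking number of $\iota(L)$. They are the same
for the two such orientations.

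\begin{thm}\label{plane}
Let $X$ be a globally hyperbolic spacetime with Cauchy surface $\R^2$. Let
$x,y\in X$ have disjoint skies, and put $L=(\sky_x,\sky_y)$. Then the
following statements are equivalent.
\begin{description}
\item[a] The events $x$ and $y$ are causally unrelated.
\item[b] The link $\iota(L)$ is the two-component unlink.
\item[c] $P(L)=\delta^2$.
\item[d] $Y(L)=(\delta+1)^2$.
\end{description}
\end{thm}

Theorem~\ref{plane} is proved in Subsection~\ref{proofplane}.

\begin{rem}
The theorem of Chernov and Nemirovski~\cite{CN} says that {\bf a} holds if
and only if $L$ is isotopic to a pair of fibers {\em inside\/} the solid
torus. For this reason in~\cite{CMP} and~\cite{AS} the skies are considered
in the solid torus, or together with its axis. Theorem~\ref{plane} shows that
the axis is not needed.
\end{rem}

\subsection{Arbitrary Cauchy surfaces.}
Let $F\neq S^2,\R P^2$. Identify the universal cover of $F$ with $\R^2$. Then
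$ST^*\R^2\to ST^*F$ is a regular covering with group $\pi_1(F)$. The preimage
of a knot homotopic to a fiber consists of knots homotopic to a fiber, each
of which is mapped onto it homeomorphically. We call them its {\em lifts\/}.

\begin{defin}
Let $L=(K_1,K_2)$ be a smooth link in $ST^*F$ whose components are homotopic
to a fiber. Fix a lift $\tilde K_1$ of $K_1$ and put
\begin{equation}\label{definitionPhi}
\Phi(L)=\sum_{\tilde K_2}\Bigl(a^{2\lk(\tilde K_1,\tilde K_2)}
P(\tilde K_1,\tilde K_2)-P(\tilde K_1)P(\tilde K_2)\Bigr),
\end{equation}
where the sum is over all the lifts of $K_2$. Let $\kappa(L)$ be the
coefficient of $a^2$ in $\Phi(L)$. Define $\Phi_n(L)\in\Q[N]$ by
\[
\Phi(L)\big|_{a=e^{Nh},\ z=e^h-e^{-h}}=\sum_{n\geq 0}\Phi_n(L)h^n .
\]
\end{defin}

\begin{thm}\label{Phi}
\begin{description}
\item[a] $\Phi(L)\in\Z[a^{\pm1},z^{\pm1}]$ is a well-defined isotopy
invariant, and it vanishes on a pair of fibers.
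\item[b] $\Phi_n$ is an invariant of order $\leq n$, and $\Phi(L)=0$ if and
only if $\Phi_n(L)=0$ for all $n$.
\item[c] Let $L$ be a Legendrian link whose components are Legendrian
isotopic to a fiber. Then $\kappa(L)\in\Z[z^{\pm1}]$ has non-negative
coefficients. If there is a non-negative Legendrian isotopy from one
component to the other, then $\kappa(L)\neq0$.
\end{description}
\end{thm}

Theorem~\ref{Phi} is proved in Subsection~\ref{proofPhi}. Together with
Proposition~\ref{skies} it gives the following result.

\begin{thm}\label{surface}
Let $X$ be a globally hyperbolic spacetime with Cauchy surface
$F\neq S^2,\R P^2$, and let $x,y\in X$ have disjoint skies. Then the
following statements are equivalent.
\begin{description}
\item[a] The events $x$ and $y$ are causally related.
\item[b] $\kappa(\sky_x,\sky_y)\neq0$.
\item[c] $\Phi_n(\sky_x,\sky_y)\neq0$ for some $n$.
\end{description}
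\end{thm}

\begin{rem}
The skein relation gives $\Phi_0=0$ and
$\Phi_1=2N\sum\lk(\tilde K_1,\tilde K_2)$. For orientable $F$ the last sum
is, up to sign, the affine linking number of~\cite{CR}. So the $\Phi_n$ with
$n\geq2$ supply all the causal information that this number misses. We do not
know whether finitely many of them suffice.
\end{rem}

\begin{rem}
The universal cover of $X$ is globally hyperbolic with Cauchy surface $\R^2$,
and the lifts of a sky are the skies of the lifts of the event. Hence, by
Propositions~\ref{skies} and~\ref{count}, the nonzero terms
of~\eqref{definitionPhi} correspond exactly to those homotopy classes of
paths between $x$ and $y$ that contain a causal curve. The value of
$\kappa(\sky_x,\sky_y)$ at $z=1$ is an upper bound for the number of these
classes.
\end{rem}

\section{Spacetimes in which finite order invariants miss causality}

\subsection{Examples and the classification.}

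\begin{thm}\label{higher}
Let $\dim\Sigma\geq3$. Then there are a static globally hyperbolic spacetime
with Cauchy hypersurface $\Sigma$ and causally related events $x,y$ in it
with disjoint skies, such that every finite order invariant of Legendrian
links has the same value on $(\sky_x,\sky_y)$ as on the trivial link.
\end{thm}

Theorem~\ref{higher} is proved in Subsection~\ref{proofhigher}.

\begin{rem}
It was known that in higher dimensions the skies of related events can be
unlinked as smooth submanifolds, see~\cite{Low,NT}. Theorem~\ref{higher}
concerns invariants of Legendrian links, which need not be smooth invariants.
If the universal cover of $\Sigma$ is not compact, then the link in
Theorem~\ref{higher} is Legendrian nontrivial by~\cite{CN2}.
\end{rem}

\begin{emf}\label{round}{\em The sphere and the projective plane.\/}
The following example is well known. Let $F$ be $S^2$ or $\R P^2$ with the
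metric $g$ of curvature one, and let $X=(F\times\R,\,g-dt^2)$. For distinct
$q,q'\in F$ the events $(q,0)$ and $(q',2\pi)$ are causally related. The
geodesic flow has period $2\pi$, so their skies are the fibers over $q$ and
$q'$. Hence no link invariant detects causality in $X$.
\end{emf}

Combining Theorems~\ref{surface} and~\ref{higher} with~\ref{round} we obtain
the classification.

\begin{thm}\label{classification}
Finite order invariants of Legendrian links detect causality in all globally
hyperbolic spacetimes with Cauchy hypersurface $\Sigma$ if and only if
$\Sigma$ is a surface other than $S^2$ and $\R P^2$.
\end{thm}

\section{Proofs}

\subsection{Lemmas on fronts.}

\begin{lem}\label{ruling}
Let $\Lambda_t$, $t\in[0,1]$, be a non-negative Legendrian isotopy in
$J^1(S^1)$ such that $\Lambda_0$ is the zero section and
$\Lambda_0\cap\Lambda_1=\emptyset$. Orient $\Lambda_0$ and $\Lambda_1$ so
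that they go around $S^1$ in opposite directions. Then after a small
Legendrian isotopy the link $(\Lambda_0,\Lambda_1)$ has a generic front that
admits an oriented normal ruling.
\end{lem}

\begin{emf}{\em Proof of Lemma~\ref{ruling}.\/}
We let the time of the isotopy become one more variable of a generating
family, folded twice. (Folding an extra variable is a familiar way to
generate two parallel copies of a Legendrian submanifold. Here it generates
the two ends of an arbitrarily long isotopy.)

{\em Step 1. Monotone families.\/}
Take the families $S_t$ of Theorem~\ref{chekanov}. Let $(\theta(t),\xi(t))$
be a path on which $\p_\xi S_t=0$. The value of $du-p\,d\theta$ on the
velocity of the corresponding point of $\Lambda_t$ is
\[
\frac{d}{dt}S_t\bigl(\theta(t),\xi(t)\bigr)-\dot\theta\,\p_\theta S_t
=\p_tS_t .
\]
Hence $\p_tS_t\geq0$ wherever $\p_\xi S_t=0$.

Choose a smooth nondecreasing function $\tau:\R\to[0,1]$ that equals $0$ for
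$t\leq0$ and $1$ for $t\geq1$. For a small $\varepsilon>0$ put
\[
\hat S_t=S_{\tau(t)}+\varepsilon t,\qquad t\in\R .
\]
Then
\begin{equation}\label{positive}
\p_t\hat S_t>0\quad\text{wherever}\quad\p_\xi\hat S_t=0 .
\end{equation}
The family $\hat S_0$ generates $\Lambda_0$. The family $\hat S_1$ generates
$\Lambda_1$ raised by $\varepsilon$, and we replace $\Lambda_1$ by this curve.

{\em Step 2. One family for the link.\/}
Choose a smooth function $\lambda:\R\to\R$ such that $\lambda(s)=s$ for large
$|s|$ and $\lambda$ has exactly two critical points: a nondegenerate local
maximum with value $1$, followed by a nondegenerate local minimum with value
$0$. Put
\[
G(\theta;\xi,s)=\hat S_{\lambda(s)}(\theta,\xi).
\]
The critical points of $G(\theta;\cdot,\cdot)$ are given by
$\p_\xi\hat S=0$ and $\lambda'(s)\,\p_t\hat S=0$. By~\eqref{positive} the
second equation may be replaced by $\lambda'(s)=0$. At such a point
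\[
\p_s\p_\xi G=0,\qquad \p_s^2G=\lambda''(s)\,\p_t\hat S\neq0 .
\]
Therefore $G$ is a generating family, and it generates exactly
$\Lambda_0\cup\Lambda_1$. On $\Lambda_0$ the indices for $G$ are those for
$S_0$. On $\Lambda_1$ they exceed those for $S_1$ by one.

{\em Step 3. Behavior at infinity.\/}
The function $H=G-Q(\xi)-\varepsilon s$ is bounded. It does not depend on
$\xi$ when $|\xi|$ is large, and it does not depend on $s$ when $|s|$ is
large. Let $\chi$ be a compactly supported smooth function on $\R$ that
equals $1$ on $[-1,1]$. For large $r$ put
\[
G'=Q(\xi)+\varepsilon s+\chi(|\xi|/r)\,\chi(s/r)\,H .
\]
If $|\xi|\geq r$, then $\p_\xi G'=\p_\xi Q+O(1/r)\neq0$. If $|s|\geq r$, then
$\p_sG'=\varepsilon+O(1/r)\neq0$. Elsewhere $G'=G$. So $G'$ generates the
same link with the same indices. In the fiber coordinates $\xi$ and
$s'=\varepsilon s+Q(\xi)$ it equals $s'$ outside a compact set. After a small
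compactly supported perturbation of $G'$ the front is generic, and
Theorem~\ref{barannikov} provides a normal ruling.

{\em Step 4. Orientation.\/}
Direct the strands of even index to the right and those of odd index to the
left. This orients the link, and the ruling is oriented because the indices
of paired strands differ by one. The degree of a component over $S^1$ is the
sum of $(-1)^{\ind}$ over its points on a generic vertical line. For the
family $S_t$ this sum is the degree of the gradient of $S_t(\theta,\cdot)$,
which is $(-1)^{\ind Q}$ for every $t$. The indices on $\Lambda_1$ were
shifted by one in Step 2, so the two components have opposite degrees.
Reversing both of them, if necessary, keeps the ruling oriented.\qed
\end{emf}

\begin{emf}\label{satellite}{\em A Legendrian model of $\iota$.\/}
Let $U\subset\R^3$ be the Legendrian unknot whose front has two cusps and no
crossings, so that $\tb(U)=-1$. Let $L\subset J^1(S^1)$ have a generic front.
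Cut this front along a generic vertical line, which it meets in $n$ points.
Take $n$ close vertical translates of the front of $U$, and insert the cut
front of $L$ into the $n$ upper branches. The result is the front of the
{\em satellite\/} $L^U\subset\R^3$.

The link $L^U$ is the image of $L$ under a contraction
$(\theta,p,u)\mapsto(\theta,cp,cu)$ followed by a contactomorphism from a
neighborhood of the zero section onto a neighborhood of $U$,
see~\cite{NgTraynor,NR}. In particular its Legendrian isotopy class depends
only on that of $L$, and the satellite of the zero section is $U$.

Consider the fibers over $(0,0)$ and $(1,0)$, that is, the $1$-jets of $0$
and of $\cos\theta$, and orient them in the same direction. The front of
their satellite has two positive crossings that come from $L$ and one
negative crossing near each cusp of $U$. So their linking number is zero.
Since $U$ is unknotted, it follows that $L^U$ is smoothly isotopic to
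$\iota(L)$ for every $L$.
\end{emf}

The next lemma is the construction of thin rulings of L.~Ng and
D.~Rutherford~\cite{NR}. We include the argument for the case that we need.

\begin{lem}\label{extension}
Every oriented normal ruling of the front of $L\subset J^1(S^1)$ extends to
an oriented normal ruling of the front of $L^U$.
\end{lem}

\begin{emf}{\em Proof of Lemma~\ref{extension}.\/}
Number the translates of $U$ from top to bottom. Let $A_i$ and $B_i$ be the
upper and the lower branch of the $i$-th translate. The given ruling divides
$\{1,\dots,n\}$ into pairs $\{i,j\}$ along the cut. Away from the cusps of
$U$ and from the inserted front, pair $A_i$ with $A_j$ and $B_i$ with $B_j$.

Consider a pair with $i<j$ near the left cusp of $U$. There the branch $B_i$
crosses $A_j$ exactly once. To the left of this crossing pair $A_i$ with
$B_i$ and $A_j$ with $B_j$, as condition {\bf 1} requires. The two segments
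spanned by these pairs are disjoint. Make the crossing a switch. Then $B_i$
and $A_j$ exchange partners, which produces the pairs $\{A_i,A_j\}$ and
$\{B_i,B_j\}$. Make no other switches near this cusp, and treat the right
cusp symmetrically.

Paired strands never cross, and condition {\bf 3} holds at the new switches.
The two branches of one translate have opposite directions. So do the
corresponding branches of the $i$-th and the $j$-th translate, because the
given ruling is oriented. Hence the new ruling is oriented.\qed
\end{emf}

\begin{prop}\label{count}
Let $L$ be a Legendrian link in $ST^*\R^2$ whose components are Legendrian
isotopic to a fiber. Then
\begin{align*}
a^{2\lk(L)}P(L)&=(z^{-2}+\mu)\,a^2+(\text{terms of lower degree in }a),\\
a^{2\lk(L)}Y(L)&=(z^{-2}+\nu)\,a^2+(\text{terms of lower degree in }a),
\end{align*}
where $\mu,\nu\in\Z[z^{\pm1}]$ have non-negative coefficients. If there is a
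non-negative Legendrian isotopy from one component of $L$ to the other, then
$\mu\neq0$ and $\nu\neq0$.
\end{prop}

\begin{emf}{\em Proof of Proposition~\ref{count}.\/}
We may assume that the front of $L$ is generic. By~\ref{satellite} both
components of $L^U$ are Legendrian isotopic to $U$. Therefore
\[
\tb(L^U)=-2+2\lk(L).
\]
By Theorem~\ref{rutherford} the two left-hand sides have degree at most two
in $a$, and their coefficients of $a^2$ are the sums $R^{or}$ and $R$ for the
front of $L^U$.

Call a ruling of $L^U$ {\em mixed\/} if somewhere it pairs strands of
different components. A ruling that is not mixed has no switches at crossings
of different components, so it is the union of rulings of the two components.
Conversely, every such union is a normal ruling. By
Theorem~\ref{rutherford} each component has $R=R^{or}=z^{-1}$. Thus the
rulings that are not mixed contribute exactly $z^{-2}$ to each of the two
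sums. So $\mu$ is the sum of $z^{s-c}$ over the oriented mixed rulings, and
$\nu$ is the same sum over all the mixed rulings. This proves the first
statement.

Now let $\Lambda_t$ be a non-negative isotopy from one component of $L$ to
the other. Some contact isotopy takes $\Lambda_0$ to the zero section. It
preserves non-negativity and does not change $\mu$ and $\nu$, so we may
assume that $\Lambda_0$ is the zero section. By Lemma~\ref{ruling}, after a
small isotopy the front of $L$ has an oriented normal ruling. The front of
$\Lambda_0$ meets every vertical line once, so the partner of this point
belongs to $\Lambda_1$. Hence the extension given by Lemma~\ref{extension} is
an oriented mixed ruling of $L^U$. It contributes to both $\mu$ and
$\nu$.\qed
\end{emf}

\subsection{Proof of Theorem~\ref{plane}}\label{proofplane}
Statement {\bf a} implies {\bf b} by Proposition~\ref{skies} and the choice
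of $\iota$. Statement {\bf b} implies {\bf c} and {\bf d}.

Suppose that $x$ and $y$ are causally related. By Propositions~\ref{skies}
and~\ref{count}, the coefficients of the highest power of $a$ in $P(L)$ and
in $Y(L)$ are $z^{-2}+\mu$ and $z^{-2}+\nu$ with $\mu,\nu\neq0$. In
$\delta^2$ and in $(\delta+1)^2$ this coefficient is $z^{-2}$. So both
{\bf c} and {\bf d} fail.\qed

\subsection{Proof of Theorem~\ref{Phi}}\label{proofPhi}

\begin{emf}{\em Proof of statement {\bf a}.\/}
If two knots in $ST^*\R^2$ lie over disjoint closed disks of $\R^2$, then
their images under $\iota$ lie in unlinked solid tori and form a split link.
The corresponding term of~\eqref{definitionPhi} is then zero. The group
$\pi_1(F)$ acts on $\R^2$ properly discontinuously and permutes the lifts of
$K_2$ transitively. Hence all but finitely many terms vanish. For a pair of
fibers all the terms vanish.

Every diffeomorphism of $\R^2$ is isotopic to the identity or to a
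reflection. A reflection acts on the solid torus $\iota(S^1\times\R^2)$ as a
half-turn of $\R^3$ that reverses the direction of the fibers. The invariants
$P$ and $\lk$ do not change when all the components are reversed. So the
terms of~\eqref{definitionPhi} are preserved by diffeomorphisms of $\R^2$.
Therefore $\Phi(L)$ depends neither on the lift $\tilde K_1$ nor on the
identification of the universal cover with $\R^2$. Isotopies of $L$ lift, so
$\Phi$ is an invariant.
\end{emf}

\begin{emf}{\em Proof of statement {\bf b}.\/}
Make the substitution $a=e^{Nh}$, $z=e^h-e^{-h}$. The values of $P$ become
elements of $\Q[N][[h]]$. By the argument of Birman and Lin~\cite{BL}, the
alternating sum of $P$ over the resolutions of $k$ double points is divisible
by $h^k$. The same is true of $a^{2\lk}$ and of the polynomials of the
individual components. By the Leibniz rule it is true of their products, and
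so of each term of~\eqref{definitionPhi}.

Now take a singular link in $ST^*F$ with $k$ double points and fix a pair of
lifts of its components. Each lift is parametrized by the same circle as the
component itself. So each double point has at most one preimage that is a
double point of this pair. If all the $k$ double points have such a preimage,
then the alternating sum of the corresponding term is divisible by $h^k$. If
one of them does not, then its two resolutions give isotopic pairs of lifts,
and the alternating sum is zero. Hence $\Phi_n$ has order $\leq n$.

The series $e^{Nh}$ and $e^h$ are algebraically independent over $\Q$. So the
substitution is injective on $\Z[a^{\pm1},z^{\pm1}]$, which gives the second
assertion.
\end{emf}

\begin{emf}{\em Proof of statement {\bf c}.\/}
The lifts of the components of $L$ are Legendrian isotopic to a fiber. In
particular $P(\tilde K_1)P(\tilde K_2)=\delta^2$. By
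Proposition~\ref{count}, $\kappa(L)$ is the sum of the polynomials $\mu$ of
the pairs $(\tilde K_1,\tilde K_2)$, and all of them have non-negative
coefficients.

A non-negative isotopy between $K_1$ and $K_2$ lifts to a non-negative
isotopy between $\tilde K_1$ and one of the lifts of $K_2$. For this pair
$\mu\neq0$. Hence $\kappa(L)\neq0$.\qed
\end{emf}

\subsection{Proof of Theorem~\ref{higher}}\label{proofhigher}
Put $n=m-1\geq2$. We construct a wave front that has overtaken a contracting
light sphere along a region of Euler characteristic zero.

\begin{emf}\label{twofronts}{\em Two fronts.\/}
Choose a chart $\R^m\subset\Sigma$ and let $E$ be its closed unit ball. Fix
closed $n$-disks $D'\subset\operatorname{int}D$ in $\p E$. Choose a smooth
closed $m$-ball $B_0\subset\R^m\setminus\operatorname{int}E$ with the
following properties. Its boundary contains the radial graph
$\{r_0(e)e:e\in D\}$ of a function $r_0\geq1$ that equals $1$ exactly on
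$D'$, and $B_0\cap E=D'$.

Choose a smooth function $T$ on $D$ that vanishes near $\p D$, is
non-negative outside $D'$ and is positive on $\p D'$. Require also that
$T|_{D'}$ is a Morse function with regular value zero and that
\[
\{T\leq0\}\cap D'\cong S^1\times D^{n-1}.
\]
This is possible because $n\geq2$. Let $T'$ be a function that is positive on
$D'$ and equals $T$ outside a compact subset of $\operatorname{int}D'$.

For a small $\varepsilon>0$ replace the graph of $r_0$ in $\p B_0$ by the
graph of $r_0+\varepsilon T$, respectively of $r_0+\varepsilon T'$. We obtain
spheres $W$ and $W'$ that bound balls $B$ and $B'$. The ball $B'$ is disjoint
from $E$. The sphere $W$ is transverse to $\p E$ and meets
$\operatorname{int}E$.

Let $\Lambda$ and $\Lambda'$ be the Legendrian lifts of $W$ and $W'$ with the
outward coorientation. Let $\Lambda_E$ be the lift of $\p E$ with the inward
coorientation. Both $\Lambda$ and $\Lambda'$ are disjoint from $\Lambda_E$.
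Shrinking the disjoint balls $E$ and $B'$ to points, we see that the link
$(\Lambda_E,\Lambda')$ is trivial.
\end{emf}

\begin{emf}{\em The spacetime.\/}
The Euclidean normals give a collar of $W$ in $B$ whose width does not depend
on $\varepsilon$. For small $\varepsilon$ the set $B\cap E$ lies in the half
of this collar adjacent to $W$. Fix a number $\ell$ greater than the width.
On the collar the Euclidean metric has the form $d\rho^2+g_\rho$, where
$\ell-\rho$ is the distance to $W$.

Extend these coordinates from the half-collar to polar coordinates on $B$
with center $b$ and $0<\rho\leq\ell$. Extend the family of metrics $g_\rho$
so that it is $\rho^2$ times the round metric for small $\rho$. Outside $B$
take a complete metric that is Euclidean near $B\cup E$. We obtain a complete
metric $g$ on $\Sigma$ that is Euclidean near $E$. The geodesics from $b$
meet $W$ orthogonally after time $\ell$.

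The spacetime $X=(\Sigma\times\R,\,g-dt^2)$ is globally hyperbolic. Put
$x=(0,\ell+1)$ and $y=(b,0)$, where $0$ is the center of $E$. With respect to
the Cauchy hypersurface $t=\ell$ we have $\sky_x=\Lambda_E$ and
$\sky_y=\Lambda$. Since $W$ meets $\operatorname{int}E$, the distance from
$b$ to $0$ is less than $\ell+1$. So $x$ and $y$ are causally related.
\end{emf}

\begin{emf}\label{formal}{\em The spheres $\Lambda$ and $\Lambda'$ are
formally isotopic in $V=ST^*\Sigma\setminus\Lambda_E$.\/}
Consider the contact elements near $D'$ that are transverse to the radius and
cooriented towards $0$. They form an open subset of $J^1(D')$ with
coordinates $(w,p,u)$, where $w$ is a coordinate on $D'$ and $u+1$ is the
Euclidean distance to $0$. In this chart $\Lambda_E$ is the zero section,
while $\Lambda$ and $\Lambda'$ are the $1$-jets of $\varepsilon T$ and
$\varepsilon T'$. Outside the chart $\Lambda$ and $\Lambda'$ coincide.

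The maps $(dT,T)$ and $(dT',T')$ from $D'$ to $\R^{n+1}\setminus\{0\}$ agree
near $\p D'$. The obstruction to a homotopy between them relative to the
boundary lies in $\pi_n(S^n)=\Z$. It is the difference of the algebraic
numbers of preimages of the ray $\{p=0,\ u<0\}$. For $T'$ there are no
preimages. For $T$ their algebraic number is, up to sign,
\[
\sum_{dT=0,\ T<0}(-1)^{\ind}=\chi(S^1\times D^{n-1})=0 .
\]
So such a homotopy exists. Multiplying it by $\varepsilon$ we obtain sections
\[
\sigma_t(w)=\bigl(w,p_t(w),u_t(w)\bigr),\qquad t\in[0,1],
\]
that avoid the zero section. For small $\varepsilon$ they lie in the chart
and miss the rest of $\Lambda$. Thus they give a smooth isotopy from
$\Lambda$ to $\Lambda'$ in $V$.

Let $A_t$ be $\varepsilon$ times the Hessian matrix of $(1-t)T+tT'$. Since
$A_t$ is symmetric, the image of the bundle map
\[
\eta\longmapsto\bigl(\eta,\ A_t\eta,\ \langle p_t,\eta\rangle\bigr)
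\]
is Lagrangian in the contact hyperplane $\ker(du-p\,dw)$ at $\sigma_t(w)$.
Join $d\sigma_t$ to this map by the linear homotopy. It consists of injective
maps, because their first component is the identity. It is constant for
$t=0,1$ and near $\p D'$. This is the required formal isotopy, and it is
supported in the chart.
\end{emf}

\begin{emf}{\em The invariants agree.\/}
We follow the finite difference argument of Fuchs and Tabachnikov~\cite{FT},
see also~\cite{Tchernov}. Theorem~\ref{murphy} takes the place of their
stabilization theorem.

Let $v$ be an invariant of Legendrian links of order $\leq k$. Choose $k+1$
disjoint small balls in $V$ centered at points of $\Lambda\cap\Lambda'$ and
disjoint from the support of the formal isotopy. In each of them fix a
homotopy as in Theorem~\ref{murphy}{\bf a}. For $I\subset\{1,\dots,k+1\}$ let
$\Lambda_I$ and $\Lambda'_I$ be the results of applying to $\Lambda$ and
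$\Lambda'$ the homotopies with numbers in $I$.

Stop all the homotopies at their double points. This gives a singular link
with $k+1$ double points whose resolutions are the links
$(\Lambda_E,\Lambda_I)$. The same applies to $\Lambda'$. Hence
\begin{equation}\label{differences}
\sum_I(-1)^{|I|}v(\Lambda_E,\Lambda_I)=0
=\sum_I(-1)^{|I|}v(\Lambda_E,\Lambda'_I).
\end{equation}

If $I\neq\emptyset$, then $\Lambda_I$ and $\Lambda'_I$ are loose in $V$. They
are formally isotopic in $V$ by~\ref{formal}. By
Theorem~\ref{murphy}{\bf b} they are Legendrian isotopic in $V$, so the
corresponding terms of the two sums in~\eqref{differences} are equal. The
terms with $I=\emptyset$ must then be equal as well:
\[
v(\sky_x,\sky_y)=v(\Lambda_E,\Lambda)=v(\Lambda_E,\Lambda').
\]
The last link is trivial by~\ref{twofronts}. This proves
Theorem~\ref{higher}.\qed
\end{emf}

\end{document}
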